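\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Or}{\mathcal O}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\norm}{\trianglelefteq}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Baum}{Baum}

\title{A characterization of the $2$-fusion systems of $L_4(q)$ and $HS$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the perfect saturated $2$-fusion systems with trivial $2$-core in which an involution centralizer has a simple normal subsystem on a dihedral group, with centralizer of $2$-rank one. They are the $2$-fusion systems of $L_4(q)$, $q\equiv3\pmod4$, and of the Higman--Sims group. Lynd obtained the first family assuming also that the centralizer is cyclic and that the involution centralizes the Baumann subgroup. We assume nothing about the position of the involution or about other involution centralizers.
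\end{abstract}
\maketitle

A standard form problem asks one to recover a simple group, or a fusion system, from a component in the centralizer of one involution. Such problems make up much of Aschbacher's program for $2$-fusion systems of component type \cite{AschCT}. Here the component is the fusion system of $L_2(q)$, $q\equiv\pm1\pmod8$, and its centralizer has $2$-rank one. For groups, important cases were settled by Fritz, Harris and Solomon \cite{Fritz,HS,H77}. Harris \cite{H81} treated the general case inductively, using the solutions of many other standard form problems.

For fusion systems, Lynd \cite{Lynd} solved the problem when the centralizer is cyclic and the involution centralizes the Baumann subgroup. He noted that the program would require a stronger theorem. Later work on components of this kind assumes that the involution centralizer has full $2$-rank; see \cite{LR,Asch2}. We show that neither condition is needed.

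\begin{main}\label{main}
Let $\F$ be a saturated fusion system on the $2$-group $S$ with $\F=O^2(\F)$ and $O_2(\F)=1$. Let $x$ be a fully centralized involution, and put $\C=C_\F(x)$ and $T=C_S(x)$. Assume that
\begin{enumerate}
\item $\K$ is a perfect normal subsystem of $\C$ on a dihedral group $P$ of order $2^k\ge8$, and
\item $Q=C_T(\K)$ has $2$-rank $1$.
\end{enumerate}
Then one of the following holds.
\begin{enumerate}
\item[(a)] $Q$ is cyclic of order $2^{k-1}$, and $\F$ is the fusion system of $L_4(q)$ for some $q\equiv3\pmod4$ with $(q+1)_2=2^{k-1}$.
\item[(b)] $k=3$, $|Q|=2$, and $\F$ is the fusion system of $HS$.
\end{enumerate}
\end{main}
\begin{proof}
Propositions \ref{cyclic} and \ref{quat} settle the case $|Q|>2$. If $|Q|=2$, then Theorem \ref{lynd} gives $J(S)\not\le T$, since otherwise $x\in\Omega_1(Z(J(S)))$ and $\Baum(S)\le T$. Propositions \ref{k3}, \ref{abelian} and \ref{extra} then show that $|S|\le2^9$. Now Lemma \ref{small} gives (b).
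\end{proof}

Case (b) occurs, as $HS$ has an involution with centralizer $C_2\times\Aut(\mathrm{Alt}_6)$. So Lynd's conclusion is false without the Baumann condition, but with just one exception.

The difficulty comes from almost simple groups such as $\Aut(L_5(2))$, $\Aut(Sp_4(4))$ and $PGL_4(q)$, in which $x$ is an outer automorphism. We first let $S$ act on the set of conjugates of $x$. The sign of this permutation representation determines the fusion of $x$ near $P$. We then study the normalizer of an elementary abelian subgroup of order $16$ through an automorphism of order $3$. This last device comes from the group-theoretic papers above; see also \cite{LR}. Finally we build enough of $S$ to apply transfer.

The classification of finite simple groups and the computer-assisted theorem of \cite{AOV} are used only in Lemma \ref{small}. We do not classify the systems that are not perfect, because transfer discards them before they are identified. The case in which $Q$ has larger rank was studied by Welz \cite{Welz}.

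\subsection*{Notation}
Maps act on the right, and $\Sigma_n$ is the symmetric group. We write $\X=x^\F$, and $\X^f$ for its fully centralized members. The cyclic maximal subgroup of $P$ is $\gen c$, its involution is $z$, and $c_m$ is a power of $c$ of order $m$. For $y\in\X$ there is a morphism $C_S(y)\to T$ taking $y$ to $x$. We use it to transport notation, writing $T_y$, $z_y$ and so on.

\section{Preliminary results}

Our references for fusion systems and groups are \cite{AKO} and \cite{Gor}.

\subsection{Transfer}\label{sstransfer}
We use transfer in the form given in \cite{LyndTL}. A characteristic biset yields an $S$-set $\Lambda$ of odd size, with a morphism $\psi_p\in\Hom_\F(S_p,S)$ on each point stabilizer. A cycle of $s\in S$ of length $l$ through $p$ contributes $(s^l)^{\psi_p}$ modulo $[S,S]$. The product of the contributions is the transfer of $s$, which is trivial when $\F=O^2(\F)$. The group $C_S(s)$ permutes the cycles and preserves their contributions. For $s=x$ only the fixed points of $T$ matter, and we obtain the following.

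\begin{lemma}\label{transfer}
Some product of an odd number of members of $\X^f$ lies in $[S,S]$. In particular $\X^f$ meets every normal subgroup of $S$ with cyclic quotient.
\end{lemma}

\subsection{Models}
Let $D\le S$, and let $D^*$ be a fully normalized conjugate. We write $M(D)$ for a model of the subsystem of $N_\F(D^*)$ that normalizes $D^*C_S(D^*)$, and regard $N_S(D)$ as a subgroup of it. Thus $M(D)$ induces $\Aut_\F(D)$ on $D$.

Any $2$-subgroup of $M(D)$ embeds in $S$, compatibly with $\F$. To \emph{move} it into $S$ is to apply such an embedding and keep the notation. Afterwards $x$ need not be fully centralized. Suppose that the subgroup normalizes a subgroup $U\le D$ that is normal in $S$. Then the move can be chosen to preserve $U$. If the subgroup centralizes $U$, the move can induce any prescribed element of $\Aut_\F(U)$.

\subsection{Two lemmas on $2$-groups}
\begin{lemma}[Alperin \cite{Alp}]\label{alperin}
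Let $A$ be maximal among the abelian normal subgroups of exponent at most $4$ in a $2$-group $R$. Then $A$ contains every element of order at most $4$ in $C_R(A)$.
\end{lemma}

Put $H=C_R(\Omega_1(A))$. Then $H/C_R(A)$ embeds in $\Hom(\mho^1(A),\Omega_1(A))$. So $\Phi(H)$ centralizes $A$, and its elements of order at most $4$ lie in $A$.

\begin{lemma}\label{factors}
Let $\rho$ be an automorphism of order $3$ of a $2$-group $R$, let $x\in C_R(\rho)$, and let $N\norm R$ be $\rho$-invariant. Then $C_{R/N}(x)$ has at most as many noncentral $\rho$-composition factors as $C_R(x)$.
\end{lemma}
\begin{proof}
By induction we may assume $N\le Z(R)$. Then $g\mapsto[g,x]$ is an equivariant homomorphism $C_{R/N}(x)\to N$ with kernel $C_R(x)/N$.
\end{proof}

\section{Structure of the involution centralizer}

From now on we assume the hypotheses of Theorem \ref{main}.

\begin{theorem}[{\cite[Theorem A]{Lynd}}]\label{lynd}
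If $Q$ is cyclic and $\Baum(S)\le T$, then conclusion \textup{(a)} holds.
\end{theorem}

By \cite[\S2]{Lynd}, $\K T/Q$ is the fusion system of a group between $L_2(q)$ and its automorphism group, where $q=5^{2^{k-2}}$. The proof uses neither the Baumann condition nor the structure of $Q$. Hence $\bar T=T/Q$ is a group of affine maps $\xi\mapsto a\xi+b$ of $\mathbb Z/2^k$, and $\bar P$ consists of those with $a=\pm1$ and $b$ even. Let $\bar f$ be multiplication by $1+2^{k-1}$. Direct calculation gives the following.
\begin{enumerate}
\item[(T1)] $C_{\bar T}(\bar P)\le\gen{\bar z,\bar f}$. The involutions outside $\bar P\gen{\bar f}$ are the maps $-\xi+b$ with $b$ odd. We call them, and involutions of $T$ above them, \emph{diagonal}. They invert $c$ and interchange the two $P$-classes of four-subgroups of $P$.
\item[(T2)] Every elementary abelian subgroup of order $8$ in $\bar T$ is $\bar V\gen{\bar f}$ for a four-subgroup $V\le P$.
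\item[(T3)] An elementary abelian subgroup of $\bar T$ lies in $\gen{\bar z,\bar f}$ if it is normalized by a subgroup $D_{16}$ of $\bar P$. The same holds if it is normal and $T$ interchanges the two classes.
\item[(T4)] In the centralizer of $\bar f$, elements with square $\bar z$ commute.
\end{enumerate}
As in \cite{Lynd}, an \emph{$f$-element} is an involution $u\in C_T(P)-Q\gen z$. It is shown there that $\Aut_\K(V)$ extends so as to fix $u$ for $V$ in one class, and so as to fix $uz$ for $V$ in the other. Hence every involution of $C_T(P)P$ is $\C$-conjugate into $C_T(P)$.

\begin{lemma}\label{basic}
Assume $|Q|=2$.
\begin{enumerate}
\item[(a)] A morphism of $\C$ defined on a subgroup that meets $P$ in a nonabelian group is induced by $T$. Four-subgroups of $P$ that are $\C$-conjugate are $T$-conjugate.
\item[(b)] $z\notin\X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $D\cap P$ is nonabelian. An element of odd order in $\Aut_\C(D)$ centralizes $D\cap P$, hence $D/C_D(D\cap P)$. It also centralizes $C_D(D\cap P)$, which is cyclic modulo $\gen{x,z}$. So it is trivial, and (a) follows from Alperin's fusion theorem.

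A morphism taking $z$ to $x$ extends to an automorphism $\alpha$ of $T$. Then $P^\alpha\cap P=1$, so $P^\alpha\le C_T(P)$. But $C_T(P)$ is abelian.
\end{proof}

\begin{lemma}\label{small}
If $|Q|=2$ and $|S|\le2^9$, then conclusion \textup{(b)} holds.
\end{lemma}
\begin{proof}
Every saturated fusion system on a group of order dividing $2^9$ is that of a finite group \cite[Theorem B]{AOV}. Write $\F=\F_S(G)$ with $O(G)=1$. Then $G=O^2(G)$ and $O_2(G)=1$. By Lemma \ref{basic}(a) the hyperfocal subgroup of $\C$ is $P$, and $O_2(\C)=\gen x$. So $C_G(x)$ has a unique $2$-component $L$, with Sylow subgroup $P$, and $C_T(L/O(L))=\gen x$.

By $L$-balance, $L$ lies in a product $G_0$ of components of $G$ permuted transitively by $x$. A Sylow $2$-subgroup of $C_G(G_0)$ has order at most $2$, so $G_0=F^*(G)$. It is simple as $G=O^2(G)$. Its outer automorphism group is $2$-nilpotent, since $|S|$ is too small for $P\Omega_8^+(q)$. Hence $S\le G_0$.

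Now consult the involution centralizers in \cite[\S\S4.5, 5.2, 5.3]{GLS3}, using the Borel--Tits theorem in characteristic $2$. Only $HS$ has an inner involution with a unique $2$-component as above.
\end{proof}

\section{The case $|Q|>2$}

Suppose $|Q|>2$, and let $\alpha\in\Aut(T)$ move $x$. Then $Q^\alpha\norm T$ and $Q^\alpha\cap Q=1$. By (T1), $Q^\alpha$ does not centralize $P$. So it meets $P$, and $x^\alpha=z$. The same applies to $\alpha^{-1}$. Thus
\begin{equation}\label{swap}
\alpha\text{ interchanges $x$ and $z$, and }P^\alpha\le C_T(P).
\end{equation}
The involutions of $Q\gen z$ commute, so $P^\alpha$ contains an $f$-element.

\begin{proposition}\label{cyclic}
If $Q$ is cyclic of order at least $4$, then conclusion \textup{(a)} holds.
\end{proposition}
\begin{proof}
It suffices to prove $\Baum(S)\le T$, so assume $T<S$. By \eqref{swap}, $N=N_S(T)$ contains $T$ with index $2$, and $T$ has rank $4$. Let $a\in N-T$. The abelian group $Q\gen z$ has index $2$ in $C_T(P)$, and $P^a\le C_T(P)$ is nonabelian. So no $f$-element centralizes $P^a$.

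Suppose $a$ lies in an elementary abelian subgroup $B\le N$ of order $16$. Then $B\cap Q=1$, so $B$ contains an $f$-element by (T2). This element is fixed by $a$, so it centralizes $P^a$, a contradiction. Thus $J(N)=J(T)\ge PP^a$, and $\Omega_1(Z(J(N)))=\gen{x,z}$. Hence $N_S(N)=N=S$ and $\Baum(S)=T$.
\end{proof}

\begin{proposition}\label{quat}
$Q$ is not generalized quaternion.
\end{proposition}
\begin{proof}
Suppose it is. For $\alpha$ as in \eqref{swap}, $Q^\alpha$ would centralize an $f$-element, contrary to (T4). So $\Aut(T)$ fixes $x$, and $T=S$. The involutions of $[S,S]\le Q\gen c$ are $x$, $z$ and $xz$. They are central, and by Burnside's argument no two are conjugate.

Let $y$ be an $f$-element. A morphism $C_S(y)\to S$ maps $z$ into $[S,S]$, so it fixes $z$. Hence $y$ is not conjugate to $z$, and $z^\F\cap C_T(P)P\subseteq P$. Suppose a morphism $\psi$ on $C_S(y)$ takes $y$ to $x$. By (T2) it maps $\gen{x,y}P$ into $C_T(P)P$, so $P^\psi=P$. Now $y$ is conjugate to $yv$ for some involution $v\in P$. Then $x$ is conjugate to $xv^\psi$ and so to $xz$, which is false.

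Since $x\notin Z(\F)$, there is therefore a diagonal involution $y\in\X$. Take $\psi$ on $C_S(y)$ with $y^\psi=x$. Then $x^\psi$ is diagonal and so is not a square. Hence $y$ does not centralize $Q$, and $y$ is $Q$-conjugate to $yx$. It is also $P$-conjugate to $yz$. So $z$ and $xz$ are the only involutions of $\gen{x,z,y}$ outside $\X$. This group is mapped onto $\gen{x,z,x^\psi}$, so $\psi$ preserves $\{z,xz\}$. Thus it fixes $x$, a contradiction.
\end{proof}

\section{The conjugates of $x$}

The rest of the paper derives a contradiction from the following.

\begin{hypothesis}\label{hyp}
$Q=\gen x$, $J(S)\not\le T$, and $|S|\ge2^{10}$.
\end{hypothesis}

Put $Z=\Omega_1(C_T(P))$ and $J=ZP$. Thus $|Z|=8$ if there is an $f$-element, and $|Z|=4$ otherwise. For a four-subgroup $V=\gen{z,v}$ of $P$, put $B=ZV$, and let $\tau$ be an involution in $N_P(V)-V$. Then $\Aut_\C(B)=\gen{\rho,\tau}\cong\Sigma_3$, with $\rho$ of order $3$. Also $C_T(B)=V\times F$, where $F$ is centralized by $\rho$ and $\tau$. The quotient $F/\gen x$ is cyclic of order at most $2^{k-2}$.

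Let $\Or$ be the orbit of $x$ under $\Aut_\F(B)$, so that $|\Aut_\F(B)|=6|\Or|$. Subscripts $1$ and $2$ refer to representatives $V_1,V_2$ of the two classes, chosen with $v_1v_2=c$. For $y\in\X\cap B$, the pair $(y,B)$ is conjugate to $(x,B_1)$ or $(x,B_2)$. Hence
\begin{equation}\label{pairs}
\text{each orbit of $\Aut_\F(B)$ on $\X\cap B$ has length $|\Or_1|$ or $|\Or_2|$.}
\end{equation}

\begin{lemma}\label{U}
There is a subgroup $U$ of index $2$ in $Z$ with $z\in U$ and $U\cap\X=\varnothing$. Also $|\X\cap Z|\in\{2,4\}$, $|\Or|$ is a power of $2$, and $\Aut_\F(B)/O_2(\Aut_\F(B))\cong\Sigma_3$.
\end{lemma}
\begin{proof}
If $|Z|=4$, then $\X\cap Z=\{x,xz\}$ as $T<S$, and the rest is clear. Let $|Z|=8$. Then $J=J(T)$, so $\X\cap Z$ is an orbit of $\Aut_\F(J)$, and this group fixes $z$. The stabilizer of $x$ is $\Aut_T(J)$ and $T<N_S(T)$, so the orbit has even length. If the length is $2$ or $4$, then $U$ exists.

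Suppose the length is $6$. Then $\Aut_\F(B)$ normalizes $V=B-\X$ and is transitive on $(B/V)^\#$. Its image in $GL(V)\times GL(B/V)$ contains $GL(V)\times C_3$, which is irreducible on $\Hom(B/V,V)$. Since $|\Aut_\F(B)|\le72$, the kernel is trivial. So $|\Or|=3$ for both classes, while $xz$ has an orbit of length $9$. This contradicts \eqref{pairs}.

Now $\Or\subseteq xUV$, so $|\Or|\in\{1,2,4,5,7,8\}$. No subgroup of $L_4(2)$ of order $30$ or $42$ contains $\Sigma_3$.
\end{proof}

\begin{lemma}\label{index}
$|S:T|\ge4$.
\end{lemma}
\begin{proof}
Suppose $|S:T|=2$. Then $k\ge5$, since $|T|\le2^{2k}$. We claim that $|\Or|\ge4$ for some $B$. If $|Z|=8$, then some $B$ contains a member of $\X$ not fixed by $\rho$, and \eqref{pairs} applies. If $|Z|=4$, then $\Omega_1(T)$ is the product of $\gen x$ and a dihedral group. As $J(S)\not\le T$, some element of $S-T$ normalizes one of its elementary abelian subgroups of order $8$. It therefore preserves both classes of these, and $xz\in\Or$.

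It follows that $V\le[B,O_2(\Aut_\F(B))]$. So $[S,S]$ contains a conjugate $V^*$ of $V$. Now $[S,S]$ lies in $T$ and centralizes the normal subgroup $\gen{c^2}$ of $S$. Hence $V^*\le Z$. As $V^*\cap\X=\varnothing$, we have $|Z|=8$.

Move $C_S(V^*)\ge PF$ so that $V^*$ is fully normalized. Then $PF$ has index at most $2$ in $C_S(V^*)$, and $\gen{c_8}$ is normal there. A cyclic subgroup of order $4$ in $PF$ normalized by $P$ does not centralize $P$, so it contains $z$. Thus $z$ is fixed by every automorphism of $C_S(V^*)$. One such automorphism, in $\F$, is transitive on $V^{*\#}$. So $z\notin V^*$, and the elements of $zV^{*\#}$ are conjugate. This set contains $x$ and meets $U$, a contradiction.
\end{proof}

\begin{proposition}\label{parity}
$|Z|=8$ and $\X\cap Z=xU$.
\end{proposition}
\begin{proof}
Every $S$-orbit on $\X$ has length divisible by $4$. By Lemma \ref{transfer}, some member of $\X^f$ acts on $\X$ as an even permutation. It has $|\X\cap T|$ fixed points, so $4$ divides $|\X\cap T|$.

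The $P$-classes of involutions in $T-Z$ have length $2^{k-2}$ inside $J$ and $2^{k-1}$ outside. This proves the result if $k\ge4$. Let $k=3$ and $|\X\cap Z|=2$. If $xz\in\X$, then $|\X\cap J|=6$, a contradiction. So $\X\cap Z$ consists of $x$ and one $f$-element. Then $T=J$, and $\X\cap T$ is a basis of some $B$.

For each $y\in\X$, the members of $\X\cap C_S(y)$ therefore form part of a basis of an elementary abelian group. Suppose $y\in\X\cap N_S(B)-B$. Then $y$ permutes the basis $\X\cap B$ without fixed points. So $y[B,y]$ consists of four commuting members of $\X$ with product $1$, which is impossible. Hence $\X\cap N_S(B)\subseteq B$, and $S=N_S(B)$. Then $|S|\le2^7$, a contradiction.
\end{proof}

\section{The normalizer of $B$}

Let $f$ be the involution in $U\cap F$, so $U=\{1,z,f_1,f_2\}$. Put
\[
B^0=UV,\qquad J^0=UP,\qquad T^0=C_T(U)=PF .
\]
The involutions of $J$ that lie in $\X$ are those outside $J^0$. Since $x$ is not a square in $T^0$, neither is any member of $xU$. So $F=\gen x\times\gen\phi$ with $f\in\gen\phi$. If $|\phi|\ge4$, let $\phi_4$ be a power of order $4$. Note that $[\gen{c_4,\phi_4},T^0]\le\gen z$.

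Suppose that $k\ge4$, or that $T$ interchanges the two classes. A normal four-subgroup of $S$ is centralized by some $y\in\X^f$, and it misses $\X$ by Lemma \ref{index}. By (T3) it is $U_y$. So
\begin{equation}\label{Unormal}
\text{in these cases we may assume that $U\norm S$.}
\end{equation}
In all cases we may assume that $Z$ is fully normalized. Then $\hat T=N_S(Z)$ is transitive on $xU$, and it normalizes $J$ and $J^0$. Put $D=N_{\hat T}(B)$. In $M(B)$ put
\[
R=O_2(M(B)),\quad W=[R,\rho],\quad Y=C_R(\rho),\quad Y^0=C_Y(W).
\]

\begin{lemma}\label{local}
\begin{enumerate}
\item[(a)] $\Or=xV$ or $xB^0$, $|Y:F|=|\Or|/4$, and $M(B)$ fixes $f$. The group $D$ contains $Y$ and has index $2$ in $R\gen\tau$.
\item[(b)] $W\gen f/\gen f$ is $C_2^4$ or $C_4^2$, and $Y=Y^0\gen x$.
\item[(c)] Either $W$ centralizes $V$, or $W\cong Q_8*Q_8$ with center $\gen f$. In the second case $x$ interchanges the factors and $\Or=xB^0$.
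\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{basic}(a), $\Or\cap Z=x^D$. This set is the same for both classes and has at least two elements. Suppose it is $\{x,xf_1\}$. Then $|\Or_1|=2$ and $|\Or_2|=4$, while the other six members of $\X\cap B_1$ have orbits of length divisible by $3$. This contradicts \eqref{pairs}, and the same applies to $f_2$. So $xz\in\Or$, which gives the statements about $\Or$, $Y$ and $D$.

The image of $W$ in $GL(B)$ is a four-group, as $GL_2(3)\not\le L_4(2)$. If it moves $f$, then it lies in $\Hom(B/V,V)$ and moves $x$ too, so it fixes $xf$. Then the orbit of $xf$ has length at most $2$, contrary to \eqref{pairs}.

Take $w\in W-D$. Then $\tau$ inverts $[w,\tau]$, whose square lies in $VF$. So the square lies in $Z$, and hence in $U$, since $O_2(\Aut_\F(B))$ is semiregular on $\X\cap B$. Thus $WB^0/B^0$ is a four-group. This gives the first part of (b), as $\rho$ has no fixed points on $W\gen f/\gen f$.

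The automorphisms of this group that commute with $\rho$ and centralize $V$ and the quotient by $V$ form a four-group. Its fixed subgroup under $\tau$ is generated by $x$. Since $[Y,\tau]\le Y\cap J^0=\gen f$, we get $Y=Y^0\gen x$.

Finally, if $W$ does not centralize $V$, then $[W,V]=\gen f$. So $W/\gen f$ is elementary abelian and $W$ is extraspecial. As it contains $B^0$, it is $Q_8*Q_8$. The involution $x$ commutes with $\rho$, so it interchanges the factors, and $xzf\in\Or$.
\end{proof}

We choose $\phi\in Y^0$. As $W\norm M(B)$, a subgroup of $S$, or of one of our models, that contains $B$ has at most one copy of $W$. That copy is invariant under the normalizer of $B$. Also $f$ is determined by $B$, so $C_{\hat T}(U)=PD$.

Fix $w\in W-D$, and let $\omega$ be the automorphism it induces on $D$. If $k\ge4$, take $\tau=v^{c_8}$. Then $c_8$ normalizes $D$, and we put $\omega'=\omega^{c_8}$. If $k=3$, then $\tau=v_2$ for $V=V_1$, the group $D$ is the same for both classes, and we put $\omega'=\omega_2$.

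\begin{lemma}\label{types}
Assume that $k\ge4$, or that neither $W_1$ nor $W_2$ is extraspecial. Then $W$ is $C_2^4$, $C_4^2$ or $Q_8*Q_8$. We call $B$ \emph{elementary}, \emph{homocyclic} or \emph{extraspecial} accordingly. The group $Y$ centralizes $\tau$. There is $w_0\in W\cap D$ centralizing $c_4$, with $D=\gen{x,v,\tau,w_0}UY^0$, such that the following hold.
\begin{enumerate}
\item[(a)] Modulo $U$, $\omega$ fixes $v$, $w_0$ and $Y^0$, and takes $x$ to $xv$. It takes $\tau$ to $\tau vw_0$ if $B$ is homocyclic, and to $\tau w_0$ otherwise.
\item[(b)] $w_0^2$ is $1$, $z$ or $f$ respectively. If $W$ is abelian, then $w_0$ centralizes $\gen{v,\tau}$ and $[w_0,x]=z$.
\item[(c)] If $k\ge4$, then $c_8$ centralizes $w_0$ and $Y$ modulo $U$. An element of $U\gen{c_4,w_0}Y$ with square in $U$ centralizes $J/U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $w_1=[w,\tau]$, which is inverted by $\tau$. If $W$ centralizes $V$, then $[D,v]\le\gen z$, and by symmetry $[D,\tau]\le\gen z$. So $Y$ centralizes $\tau$ and $w_1^2\in\gen z$. Then $W/V$ is a four-group and $W$ is abelian. Take $w_0=w_1$ if $w_1^2=1$, and $w_0=vw_1$ otherwise.

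Let $W$ be extraspecial. Then $Y^{c_8}\le YJ^0$ centralizes $\tau$, so $[Y,\tau]\le\gen z\cap\gen f=1$. Since $[D,\tau]\not\le\gen z$, the element $w_1$ has order $4$. It is inverted by both $v$ and $\tau$, and we take $w_0=w_1$.

An element as in (c) takes $c$ to $c^au$ with $u\in U$ and $a\equiv1\pmod4$. If its square lies in $U$, then $c^{a^2}=c$. This gives (c).
\end{proof}

\begin{lemma}\label{Ex}
Assume that $k\ge4$ and $W$ is abelian, or that $k=3$ and both classes are homocyclic. There is a unique elementary abelian group $E_x=U\gen e\le\hat T$ with $[e,x]=z$, $[e,J]\le U$ and $e\notin\X$. If $B$ is elementary, then $E_x=U\gen{w_0}$. If $B$ is homocyclic, then $E_x=U\gen{w_0c_4}=(B^0)^{\omega'}$.
\end{lemma}
\begin{proof}
The stated groups qualify. In the elementary case $w_0\notin\X$ because it centralizes $W\gen f$, of rank $5$. Any other choice of $e$ lies in $w_0T^0$, and squaring shows that it lies in $w_0J$. Modulo $U$, the remaining involutions are $w_0xc_4$ in the elementary case. In the homocyclic case they are $w_0x$ and, if $k=3$, also $w_0xv$ and $w_0x\tau$. All are images of $x$ under $\gen{\omega,\omega'}$.
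\end{proof}

\begin{lemma}\label{noL32}
If $B$ is homocyclic, then $\Aut_\F(B^0)\ne GL(B^0)$. If both classes are homocyclic, then $\Aut_\F(B^0)$ is the full stabilizer of $V$.
\end{lemma}
\begin{proof}
The proper overgroups of $\gen{\rho,\tau}$ in $GL(B^0)$ are the stabilizer of $f$, the stabilizer of $V$, and the whole group. If both classes are homocyclic, then $\Aut_\F(E_x)$ contains copies of $\Sigma_3$ fixing $f_1$ and $f_2$. So the first statement implies the second.

Suppose the first is false. Move $R$ so that $B^0$ is fully normalized, and put $H=C_S(B^0)$, $M=M(B^0)$ and $\Y=x^M\subseteq H$. Then $C_H(x)=VF$. By Thompson's $A\times B$ lemma, $C_M(x)/VF$ embeds in $\Sigma_3$. So the number $m$ of $H$-classes in $\Y$ is a multiple of $28$.

Let $A\ge B^0$ be maximal among the abelian normal subgroups of $H$ of exponent at most $4$, and put $G=C_H(A)$. We claim $\phi^2\in G$. This is clear if $A\le VF$. Otherwise the elements of $A$ inverted by $x$ have squares in $B^0$, so they lie in $R$. On them $d\mapsto[d,\phi]$ is a homomorphism to $\gen f$, trivial when $d^2\in V$. For $a\in A$, the element $d=[a,\phi]$ is inverted by $x$, and $d^2=[[a,x],\phi]\in\gen f$. Hence $[d,\phi]=d^2$ and $[a,\phi^2]=1$. The same applies to each $y\in\Y$, so $|C_H(y):C_G(y)|\le4$.

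Fix $y\in\Y$, and map $\Y\cap yG$ to $y^G$ by $u\mapsto y^u$. If $u$ and $u'$ have the same image, then $uu'\in C_G(y)$ is inverted by $u$. An element of order $4$ in $C_G(y)$ lies in $A$, so it is centralized by $u$. Thus $uu'\in B^0\gen y$, and the fibers have size at most $8$. So $|\Y\cap yG|\le32|G|/|VF|$, and $m\le32$.

Hence $m=28$, $M/H\cong L_3(2)$, and we may take $\rho\in C_M(x)$. By Lemma \ref{factors}, $\rho$ has exactly one noncentral factor on $H/\Phi(H)$. As two conjugates of $\rho$ generate $M/H$, the coset $x\Phi(H)$ has at most $16$ conjugates. Its stabilizer thus contains a subgroup $M_1$ with $M_1/H\cong\Sigma_4$ and $\rho\in M_1$. Now $x$ centralizes $O_2(M_1)/\Phi(H)$, which has two noncentral factors. This contradicts Lemma \ref{factors}.
\end{proof}

\section{The case $k=3$}

\begin{proposition}\label{k3}
Under Hypothesis \ref{hyp}, $k\ge4$.
\end{proposition}

Assume $k=3$. Then $F=\gen{x,f}$, $U\le Z(D)$, and $D/U$ is elementary abelian. The four lemmas below cover all the possibilities.

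Suppose first that both $W_i$ are abelian. Their elements $w_0$ centralize $P$. They agree modulo $U$ if the types agree, and differ by $x$ otherwise. In the latter case, say with $B_1$ elementary, $\omega_1$ takes $xv_2U$ and $\omega_2$ takes $v_1U$ to the same coset. This is impossible, so the types agree. If $|\Or|=8$, take $y_i\in Y_i^0-F_i$. Then $y_2\in y_1w_0U$ and $y_i^2\in\gen{f_i}$. So the $y_i$ are involutions in the elementary case, and have order $4$ in the homocyclic case.

\begin{lemma}
The two classes are not both elementary.
\end{lemma}
\begin{proof}
Suppose they are. Then $E=U\gen{w_0}Y_i^0$ is elementary abelian of order $8$ or $16$ and independent of $i$, and $D=EP\gen x$. The automorphisms $\omega,\omega'$ centralize $E$ and commute on $D/U$. So in $M(D)$ we obtain $2$-groups $N=\gen{E,W_1,W_2}$ and $S_1=N\hat T$. Move $S_1$ into $S$.

Let $w'\in W_2$ induce $\omega'$. The commutator $[w,w']$ lies in $C_D(E)=EP$ and is fixed by $w,w'$ modulo $U$. So it lies in $E$, and $N/E\cong C_2^4$. Every involution of $N$ lies in an elementary abelian subgroup of order $32$, so $N\cap\X=\varnothing$. As $x$ acts freely on $N/E$, every involution of $xN$ is $N$-conjugate into $xU$. Therefore $N_S(N\gen x)=S_1$. If $\hat T=D$, then $S=N\gen x$ has order at most $2^9$. So $\hat T>D$, and the elements of $S_1-N\gen x$ move $f$.

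We may assume $U\norm S$. This is \eqref{Unormal} if $T>J$. If $T=J$, then $|\Or|=4$. By Lemma \ref{transfer}, a normal four-subgroup of $S$ is conjugate to $U$ or to some $\gen{z,u}$ with $u\in B^0-U$. In the second case we may move $R\gen\tau$ so that $\gen{z,u}\norm S$. But $\X\cap R=xB^0$, so $C_S(\gen{z,u})=R$, which is too small.

Now $C_S(U)=N\gen x$ and $S=S_1$. So $|E|=16$, $T>J$ and $|S/N|=4$. By Lemma \ref{transfer}, $S/N$ is a four-group and $\X^f$ meets each nontrivial coset. Let $y\in\X^f-N\gen x$. Then $C_E(y)=U_y$, so $C_N(y)$ is a complement to $\gen y$ in $J_y$. It is generated by involutions, and it covers $C_{N/E}(y)=\gen{c_4,ww^y}E/E$. Hence $w$ commutes with $w^y$. Using the other such coset, $w$ also commutes with $w^{yx}$. So it commutes with $\tau$, a contradiction.
\end{proof}

\begin{lemma}
The two classes are not both homocyclic.
\end{lemma}
\begin{proof}
Suppose they are. Then $A=WY^0$ is $C_4^2\times C_2$ or $C_4^3$, it is inverted by $x$, and $R=A\gen x$. Move $R\gen\tau$ so that $B^0$ is fully normalized, and put $S_1=N_S(B^0)$ and $H=C_S(B^0)$. By Lemma \ref{noL32}, $S_1/H\cong D_8$ stabilizes the flag $\gen z<V$.

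A normal four-subgroup of $S_1$ normalizes $B$ and is centralized by $W$ modulo $\gen z$. So it lies in $B^0$ and equals $V$. A normal elementary abelian subgroup of order $8$ therefore contains $V$ and lies in $R$. If it is not $B^0$, then it meets $xA$ and $A=W\gen f$. In that case $xA\subseteq\X$, since $xw_0\in\X$. Thus no other conjugate of $B^0$ is normal in $S_1$, and $S=S_1$.

Suppose $A=W\gen f$. The members of $\X\cap\tau R$ are $R$-conjugate into $x\tau U$. The normalizer of $x\tau U$ in $C_S(U)$ is $D$, by orders. So $N_H(R\gen\tau)=R$, whence $H=R$ and $|S|=2^9$. Therefore $A\cong C_4^3$.

Choose $A^*\ge B^0$ in $S$ as in Lemma \ref{alperin}. For $a\in A^*$ we have $aa^x\in B$. Hence $a^2\in B^0$, $[a,x]\in B$, and $A^*\le R$. So either $A^*=A$, or $A^*$ is self-centralizing of order $16$ and $H=R$. In both cases $A\norm S$. Define a character of $S$ by
\[
\chi(s)=\det(s|_A)\operatorname{sgn}(s|_V)\in\{\pm1\}.
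\]

Let $y\in\X^f$. If $y\in H$, then $B^0\gen y$ is conjugate to some $B_i$, and $A$ corresponds to $W_iY_i^0$. So $y$ inverts $A$ and $\chi(y)=-1$.

If $y\notin H$, then $A$ is the sum of a free $(\mathbb Z/4)\gen y$-module and a cyclic module. As $\bar T$ has no subgroup $C_4^2$, $y$ inverts the latter. So $\det(y|_A)=1$ and $C_A(y)\cong C_4\times C_2$. This group is normal in $T_y$, so $C_{B^0}(y)=U_y$ and $[B^0,y]=\gen{z_y}$. By Lemma \ref{Ex}, $(y,B^0)$ is conjugate to $(x,E_x)$, hence to $(x\tau,B^0)$. So $y$ is a transposition on $V^\#$, and again $\chi(y)=-1$. This contradicts Lemma \ref{transfer}.
\end{proof}

\begin{lemma}
It is impossible that exactly one $W_i$ is extraspecial.
\end{lemma}
\begin{proof}
Suppose that $W_1$ is extraspecial and $W_2$ centralizes $V_2$. Then $\hat T=D$ and $T=J$. Also $[D,v_2]\le\gen z$, while $[D,v_1]\not\le\gen z$. The last fact forces $W_2$ to be nonabelian, so the elements of $W_2-B_2^0$ have order $4$.

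Let $j\in W_1-D$ and $u=[j,v_2]$. As $v_2$ inverts $u$, we have $u^2\in\gen z\cap\gen{f_1}=1$. Also $[u,x]=f_2$, so $u\in V_2Y_2$. Thus
\[
E=U\gen{v_2,u}=V_2\times(E\cap Y_2)
\]
is elementary abelian of order $16$, and is invariant under $M(B_2)$ and $j$. The proper nonzero subspaces invariant under $\rho_2$ and $x$ are $\gen{f_2}$, $E\cap Y_2$, $V_2$ and $B_2^0$. None is $j$-invariant. So $\Gamma=\Aut_\F(E)$ is irreducible and contains the transvection $x$. By Clifford's theorem and \cite{McL}, it is $O_4^\pm(2)$, $Sp_4(2)$ or $L_4(2)$.

Move $D$ so that $E$ is fully normalized, and put $H=C_S(E)$ and $\bar H=H/(E\cap Y_2)$. As $x$ acts freely on $E\cap Y_2$, we have $|C_{\bar H}(x)|=4$. So $xH$ contains at most four $H$-classes of $M(E)$-conjugates of $x$, with equality only if $\bar H$ is abelian. Each class accounts for a factor of at most $12$ in $|C_\Gamma(x)|$. Hence $\Gamma\ne L_4(2)$.

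Now $\Gamma$ has no two transvections with a common axis, so $W_2$ centralizes $E$. Thus $H$ is nonabelian, and $E\le[H,H]$ by irreducibility. So $|C_\Gamma(x)|<48$, and $\Gamma=O_4^\pm(2)$. The centralizer of $E$ in $M(D)$ is a $2$-group. We may therefore assume $\gen{D,W_1,W_2}\le S_1=N_S(E)$.

We claim that each $y\in\X^f$ with $T_y\le S_1$ is a transvection on $E$. Otherwise it acts freely, since $y\notin H$. The squares of the elements of order $2$ in $H/E$ include a $\Gamma$-orbit on $E^\#$, of length at least $5$. So $H/E$ is neither cyclic nor of maximal class, and $|C_{H/E}(y)|\ge4$. Then $T_y=\gen y\times C_H(y)$ and $D_y=ET_y$. It follows that $D$ centralizes $v_1$ or $xv_1$ modulo $\gen z$. Both are false.

Let $s\in N_S(S_1)$. By the claim, $x$ is a transvection on $E^s$, so $E^s$ contains $B_1^0$ or $B_2^0$. As $[v_1,W_2]$ has elements of order $4$, it contains $B_2^0$. So it contains $u$, and $E^s=E$. Thus $S=S_1$. The transvections of $\Gamma$ lie outside a subgroup of index $2$, contrary to Lemma \ref{transfer}.
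\end{proof}

\begin{lemma}
The groups $W_1$ and $W_2$ are not both extraspecial.
\end{lemma}
\begin{proof}
Suppose they are. Take $y_i\in Y_i-F_i$, so that $D=J\gen{y_1,y_2}$. Since $[D,v_i]\not\le\gen z$, we have $[y_1,v_2]=f_1$ and $[y_2,v_1]=f_2$.

For $j\in W_1-D$, the element $u=[j,v_2]$ lies in $y_2J$ and is inverted by $v_2$. So $u^2\in\gen z\cap\gen{f_1}=1$. As $[u,v_1]=f_1$, the involution $e_2=v_2^j=v_2u$ lies in $Y_2U-Z$. Define $e_1$ in the same way, and put $b_i=xe_i$ and $t=xv_1v_2$. Then $x$ inverts $b_i$, $t$ centralizes $b_i$, and $t^j\in b_2U$. Since $b_1^j\in b_1\gen{v_1}U$, we get $[b_1,b_2]\in\gen{f_2}$. By symmetry $b_1$ and $b_2$ commute.

So $A=\gen{t,b_1,b_2}$ is abelian of order $32$, and $D=A\gen{x,v_1}$. The group $\gen{\omega,\omega'}$ induces $\Sigma_3$ on $D/A$ and on $U$. No member of $\X$ lies in $A$, since $T$ has no abelian subgroup of that order. The involutions of $xA$ form $x\gen{b_1,b_2}$, and $xb_iU$ misses $\X$. Hence $\X\cap D$ lies in six cosets of $U$. The stabilizer of $xU$ in $\Out_\F(D)$ is $\hat T/D$, so $|\Out_\F(D)|\le12$.

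Take $D$ fully normalized, and put $S_1=N_S(D)$, of order at most $2^9$. A normal four-subgroup of $S_1$ lies in $D$. The elements $d\in D-U$ with $|[d,D]|=2$ have order $4$, so that subgroup is $U$. If $\delta\in C_{S_1}(U)-D$, then $\delta$ is central in $\Out_\F(D)$ and takes $xU$ to $xb_1b_2U$. So $[D/U,\delta]$ contains the conjugates of $b_1b_2U$ and has order at least $4$. In any case $D/U=J(C_{S_1}(U)/U)$. Thus $D$ is characteristic in $S_1$, and $S=S_1$ is too small.
\end{proof}

\section{The case $k\ge4$ with some $W_i$ abelian}

\begin{proposition}\label{abelian}
Under Hypothesis \ref{hyp}, both classes are extraspecial.
\end{proposition}

We have $U\norm S$. Put $S_0=C_S(U)$. Let $E\ge U$ be a maximal elementary abelian normal subgroup of $S$. Put $H=C_S(E)$, and choose $A\ge E$ as in Lemma \ref{alperin}. By (T3), $C_E(y)\le Z_y$ for $y\in\X^f$, so $|E|\le16$.

We shall move several subgroups into $S$ in turn, keeping $E$, $H$ and $A$ fixed. If one class is extraspecial, we first apply Lemma \ref{position} to it and use the resulting labels $z,f_1,f_2$ on $U$. All other moves concern subgroups that centralize $U$, and are chosen to respect these labels.

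In any position where $C_E(x)=U$, the group $E$ normalizes $Z$. So it normalizes $J^*=\Omega_1(C_S(Z))$, and $[E,J^*]\le U$.

\begin{lemma}\label{position}
If $B$ is elementary or extraspecial, then $\gen{D,W,c_8}$ can be moved into $S$. After this, $C_E(x)=U$ and $E\le U\gen{w_0}Y^0$.
\end{lemma}
\begin{proof}
By Lemma \ref{types}, $\omega$ and $\omega'$ stabilize a common chain in $D$. So $\gen{D,W,c_8}$ is a $2$-subgroup of $M(D)$. By (T3), $C_E(x)\le Z$. As $W$ does not normalize $Z$, we get $C_E(x)=U$. So $E\le D$, and $E$ centralizes $c_8$ modulo $U$.

Each $e\in E$ thus lies in $x^ac_4^b\gen{w_0}UY^0$, and $[e,w]\in v^aw_0^bU$. Hence $a=0$. If $b=1$, then $w_0\in E$, so $B$ is elementary. But then $e^2\in zF$, a contradiction.
\end{proof}

\begin{lemma}\label{toral}
If one class is homocyclic, then the other is elementary.
\end{lemma}
\begin{proof}
Let $B$ be homocyclic, and move $R\gen\tau$ into $S$. No element of $\tau R$ lies in $E$, since its commutator with $w$ has order $4$. So $C_E(x)\le B$, and it follows that $E\le R$. If $w\notin H$, then $v\in[E,w]U$. If $w\in H$, then $w^2\in\Phi(H)$. In both cases $B^0\le E$.

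Suppose the other class is extraspecial, with center $f'$. By Lemma \ref{position}, $S$ has an element $j$ with $[E,j]\le\gen{f'}$ and $z^j=f$. It normalizes $B^0$ and fixes neither $f$ nor $V$. This contradicts Lemma \ref{noL32}.

Suppose both classes are homocyclic. A Sylow subgroup of $\Aut_\F(B^0)$ normalizes only the four-group $V\ne U$. So $B^0$ is not normal in $S$, and $|E|=16$. If $w\notin H$, then $B^0/U=C_{E/U}(w)$ would be $S$-invariant. So $w\in H$ and $E\le B^0Y^0$. Thus $x$ is a transvection on $E$ with axis $B^0$ and center $f$.

Take $s\in S$ with $(B^0)^s\ne B^0$. Then $x^s$ induces a transvection on $B^0$ with center $f^s$. It preserves $V$, so $f^s=z$. This holds for both $f_1$ and $f_2$, which is impossible in a $2$-group.
\end{proof}

It remains to exclude an elementary class $B=B_1$. The following observation is used repeatedly. Let $C_E(x)=U$, and let $u\in H$ be an involution that inverts no element of $\Phi(H)$ with square in $U^\#$. Then
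\begin{equation}\label{trick}
r=[u,x]\text{ has square in $U$, and so normalizes $Z$.}
\end{equation}
Indeed, $u$ and $x$ both invert $r$. If $|r|\ge8$, then a power of order $4$ lies in $\Phi(H)$ and has square in $C_E(x)$. If $|r|\le4$, then $r^2\in C_E(x)$.

\begin{lemma}\label{free}
Let $B$ be elementary, in the position of Lemma \ref{position}.
\begin{enumerate}
\item[(a)] $W\le H$ and $E_x\le E$. If $a\in H$, $a^2\in U$ and $E\gen a\norm S_0$, then $a\in E_x\gen{c_4}Y^0$. This applies to each $a\in A$ with $a^2\in U$, and $w$ inverts no such element of order $4$.
\item[(b)] $E\gen{c_4}\norm S_0$.
\item[(c)] $E_x\norm S$. If $B_2$ is elementary, it yields the same normal subgroup.
\item[(d)] Either $B_2$ is elementary, or some element of $S$ interchanges $z$ and $f$.
\item[(e)] $w$ inverts an element $d\in\Phi(H)$ with $d^2\in E_x-U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Both $W$ and $W^{c_8}$ lie in $H$, so $w_0=[w,\tau]\in\Phi(H)$ lies in $E$. An element $a$ as stated centralizes $J^*$ modulo $U$ and centralizes $w_0$. So it lies in $E_x\gen{c_4}Y^0$. Then $[a,w]$ is trivial or lies outside $U$.

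(b) This is clear if $c_4\in A$, so suppose not. Then no $a\in A$ has $[a^2,x]=z$, since $aa^x$ would lie in $c_4U$. So $A^0=\{a\in A:a^2\in U\}$ has index at most $2$ in $A$. By (a), $c_4$ centralizes $A^0$. It commutes with $x$, so $[A,c_4]\le U$. For $g\in S_0$, the element $[c_4,g]$ therefore centralizes $A$. It is inverted by $c_4$, which inverts no element of order $4$ in $A$. So it lies in $E$.

(c) We may assume $|E|=16$. Let $(u,a)$ be an $S$-conjugate of $(w,c_4)$, or the corresponding pair for an elementary $B_2$. Put $r=[u,x]$. Then
\begin{equation}\label{comm}
[a,r]=[[a,u],x].
\end{equation}
By \eqref{trick}, $r\in EC_H(x)$. Also $a\in E\gen{c_4,\phi_4}$, with $\phi_4$ omitted if it does not exist. So $[a,r]\in\gen z$, and $[a,u]\in E_x$, as required.

(d) This holds by our choice of labels if $B_2$ is extraspecial. No member of $\X^f$ centralizes $E_x$, so $\Aut_S(E_x)$ is not cyclic, by Lemma \ref{transfer}. Let $B_2$ be homocyclic. By Lemmas \ref{Ex} and \ref{noL32}, $\Aut_\F(E_x)\cong\Sigma_4$. Its Sylow subgroup normalizes $U$, so it is the stabilizer of $f_2$.

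(e) We first find $s\in H\cap c_8D$. If $k\ge5$, take $s=c_8$, by Lemma \ref{types}(c). Let $k=4$. If $B_2$ is elementary, then $E\le E_xY_2^0$ centralizes $v_2$, and we take $s=c$. Otherwise conjugate $(w,c_4)$ to $(u,a)$ by an element given by (d). Then $a^2=f$, so $a\in E_xY^0$ and $[a,D\cap H]\le\gen f$. But $[a,r]=z$ by \eqref{comm}, which holds for either order of $E$. So $r\in N_H(Z)-D$, and we take $s=r$.

Put $d=ww^s\in\Phi(H)$. Then $[d,x]\in c_4E$ has order $4$, so it is central in $\Phi(H)$. Hence $[d^2,x]=z$ and $[d^4,x]=1$. If $d^4\ne1$, then the involution of $\gen d$ lies in $U$, contrary to (a).
\end{proof}

\begin{lemma}
No class is elementary.
\end{lemma}
\begin{proof}
Keep the elements $w,d\in H$ of Lemma \ref{free}. Now move $PD=J\gen{w_0}Y^0$ into $S_0$ so that $E_x$ goes to the normal subgroup already found. From now on $x$ refers to this position.

The group $\Aut_S(E_x)$ is not cyclic. So one of two cases holds, where $e\in E_x-U$.
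\begin{enumerate}
\item[(i)] Some $g\in S_0$ has $[e,g]=f$.
\item[(ii)] $\Aut_S(E_x)=\gen{x,h}$ is the four-group of transvections with center $z$.
\end{enumerate}

In case (ii), the three four-subgroups of $E_x$ containing $z$ are normal in $S$. Each is some $U_y$, so they are conjugate under $\Aut_\F(S)$. By Lemma \ref{Ex}, an element of $\Aut_\F(S)$ taking one of them to $U$ normalizes $E_x$. Hence some $\alpha\in\Aut_\F(S)$ of odd order permutes them cyclically. A normal elementary abelian subgroup of order $16$ over $E_x$ is $E_x\gen{e_1}$, with $e_1\in Y^0$ and $[e_1,\phi]\in\gen f$. Two such involutions $e_1$ differ by a power of $\phi$ of order at most $4$. So there are at most two such subgroups, and $\alpha$ normalizes $E$.

In both cases every element of $E_x$ is a square in $A\cap E\Phi(H)$. So each $u\in H$ defines a linear map $E_x\to E$, by $u(a^2)=[a,u]$. We write these maps additively and on the left. By Lemma \ref{free},
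\[
w(f)=0,\qquad w(z)\in E_x-U,\qquad w(d^2)=d^2 .
\]
Call an involution $u\in H$ \emph{good} if $u(E_x)\le E_x$ and $u$ fixes no nonzero vector of $U$. Thus $w$ is good. For good $u$, the element $r=[u,x]$ satisfies \eqref{trick}, and
\begin{equation}\label{linear}
r(b)=[u(b),x]\quad(b\in U),\qquad r(e)\equiv u(z)\pmod{\gen z}.
\end{equation}

We claim that these maps $r$ span a space of dimension at most $3$. Take $a\in A$ with $a^2=f$. Then $a\in E_xY^0$, and $[a,r]\in\gen z$. If $[a,x]\notin\gen z$, then $r$ or $ra$ has both its square and its commutator with $x$ in $\gen z$. It therefore lies in $J\gen{w_0}$. If $[a,x]\in\gen z$, then $a\in\phi_4E_x$. The $Y^0$-component of $r$ then centralizes $\phi_4$ and has square in $\gen f$. As $\gen\phi$ has index at most $2$ in $Y^0$, such elements form a group of order at most $8$.

Now $H\cap\gen{x,a}E=\gen aE$ induces the zero map. So in either case the span is a section of a group with a dihedral subgroup of index at most $2$. This proves the claim. We finish by exhibiting four independent maps. Put $r_1=[w,x]$.

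In case (i) there is a good $u$ with $u(f)\notin U$. By Lemma \ref{free}(c),(d), we may take a conjugate of $w$ or the element $w$ of the other class. Put $r_2=[u,x]$. By \eqref{linear}, $r_1(z)=z$, $r_1(f)=0$ and $r_2(f)=z$. Since $g$ commutes with $x$ on $E_x$, the maps $r_i^g$ lie in the span. The map $r_i+r_i^g$ vanishes on $U$ and takes $e$ to $[r_i(e),g]+r_i(f)$. This value is $f$ for $i=1$, and is $z$ or $z+f$ for $i=2$. So the four maps are independent.

In case (ii), $d^2$ is the only nonzero fixed vector of $w$. Replacing $\alpha$ by its inverse if necessary, $u=w^\alpha$ is good. Put $r_2=[u,x]$. Then $r_1(e)$ and $r_2(e)$ are independent modulo $z$. Choose $e$ fixed by $h$. The map $r_i+r_i^h$ has image in $\gen z$, and takes $f$ to $[r_i(e),x]$ and $e$ to $[r_i(e),h]$. Again the four maps are independent.
\end{proof}

With Lemma \ref{toral}, this proves Proposition \ref{abelian}.

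\section{The case $k\ge4$ with both $W_i$ extraspecial}

\begin{proposition}\label{extra}
If $k\ge4$, the two classes are not both extraspecial.
\end{proposition}

Assume they are, and put $n=k-1$. We shall construct an analogue of a torus of rank $3$ in $PGL_4(q)$. Choose $j_i\in W_i$ of order $4$ with $[j_i,x]\in v_i\gen{f_i}$. Put
\[
x_0=x,\quad x_1=xv_2,\quad x_2=xv_1,\quad t_0=xc,\qquad
a_0=c_4,\quad a_1=a_0^{j_2},\quad a_2=a_0^{j_1}.
\]
Then $a_1^2=f_1$ and $a_2^2=f_2$. Each $x_i$ centralizes $a_i$, and $x$ inverts $a_1$ and $a_2$.

By Lemma \ref{types}(c), $a_1$ centralizes $c_4$ and $J/U$. Its square and its action on $x$ show that $a_1\in Y_1U$. So $[a_1,a_2]\in\gen{f_2}$. By symmetry $a_1$ and $a_2$ commute, and $a_i\in Y_i^0U$. Thus
\[
A_2=\gen{a_0,a_1,a_2}\cong C_4^2\times C_2,\qquad E_0=\Omega_1(A_2)=U\gen{a_0a_1a_2}.
\]
Each $x_i$ inverts $a_l$ for $l\ne i$, and $t_0$ centralizes $A_2$. The $W_1$-orbit of $a_0$ is $\{a_0^{\pm1},a_2^{\pm1}\}$, and similarly for $W_2$. Hence $T$, $W_1$ and $W_2$ permute the groups $\gen{a_i}$. We call such an action \emph{monomial}.

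The element $\phi\in Y_1^0$ centralizes $a_0$ and $a_2$. Put $F^0=C_{\gen\phi}(A_2)$. Move $A_2T$ so that $A_2$ is fully normalized, and put $G=C_S(A_2)$ and $E=\Omega_1(G)$. Then $C_G(x)=\gen{t_0}F^0$ and $N_G(Z)=A_2C_G(x)$.

\begin{lemma}\label{model}
The elements of $G$ with square in $U$ form the abelian group $A_2\Omega_2(F^0)=A_2E$. So $E=E_0$, or $E=E_0\gen{e_1}$ with $e_1\in Y_1^0$ and $[e_1,x]=f_1$. The system $N_\F(A_2)$ has a model $M$ with $C_M(A_2)=G$, and $M$ contains $W_1$ and $W_2$.
\end{lemma}
\begin{proof}
An element of order $4$ in $G$ inverted by $x$ lies in $A_2$. Indeed, multiplying it by a suitable element of $\gen{a_1,a_2}$ gives an element of $\Omega_1(C_G(x))=U$.

Let $g\in G$ with $[g^2,x]\in U$. Then $r=[g,x]$ is inverted by $x$, and by $g$ modulo $U$. If $|r|\ge8$, then $g$ inverts an element of order $4$ in $A_2$, which is absurd. So $r\in A_2$ and $r^2=[g^2,x]$. This gives the first two statements. It also shows that two elements with the same square in $E$ are congruent modulo $N_G(Z)$.

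Let $\alpha$ be an automorphism of odd order of a group between $A_2$ and $G$, centralizing $A_2$. It centralizes the intersection of that group with $A_2E$. If $\alpha\ne1$, it acts nontrivially on an invariant subgroup $K$ of exponent $4$. For $g\in K$ we have $g^\alpha g^{-1}\in K\cap N_G(Z)\le A_2E$. So $\alpha$ centralizes $K$, a contradiction.

Thus $C_\F(A_2)=\F_G(G)$, and $M$ exists. The Sylow subgroup $R_i\gen{\tau_i}$ normalizes $A_2$, so it can be moved into $M$. After conjugating in $M$, the move is the identity on $N_{\hat T}(B_i)$.
\end{proof}

The involutions of $E-E_0$ centralize $C_4^2\times C_2^2$, so they are not in $\X$. Applying $\rho_1$, neither are those of $v_1e_1U$. We interpret $e_1$ as $1$ when $E=E_0$. Note that $[E,t_0]\le U$.

\begin{lemma}\label{centW}
If $g\in G$ and $[g,v_1]\in E$, then $g\in A_2C_G(W_1)$.
\end{lemma}
\begin{proof}
Drop the subscript $1$. We first show $C_G(v)=\gen zC_G(W)$. Choose an $x$-invariant subgroup $K\le C_G(W)$ containing $f$, maximal such that $\rho$ extends in $\F$ to an automorphism of $D^*=V\times K\gen x$ centralizing $K\gen x$. Suppose $\gen zK<C_G(v)$. Then some $g\in C_G(v)-\gen zK$ normalizes $D^*$.

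In $M(D^*)$, consider the subgroup that normalizes $B^0$ and centralizes $f$ and $D^*/B^0$. It is $g$-invariant and normalizes $B$. So its $O^2$ is $W\gen\rho$. By the Frattini argument, $g=w'g'$ with $w'\in W$ and $g'$ centralizing $\rho$. As $g$ centralizes $w_0\in A_2$, the $2$-element $g'$ normalizes both quaternion factors. So it centralizes $W$, and $w'\in C_W(\gen{v,w_0})=U$. Then $K\gen{g'}$ contradicts the choice of $K$.

In general $[g,v]\in C_E(v)=U\gen{e_1}$, and $[A_2,v]=U$. So it remains to exclude $[g,v]=e_1\ne1$. In that case $[e_1,g]=[v,g^2]$ lies in $C_{E_0}(v)=U$. It follows that $r=[g,x]$ satisfies $[r,v]=[e_1,x]=f$. So $r\in a_0a_1a_2UC_G(W)$, and $rr^x\in zC_G(W)$. But $x$ inverts $r$, and $z$ does not centralize $W$.
\end{proof}

Put $t_1=t_0^{j_2}$ and $t_2=t_0^{j_1}$, elements of $G$ of order $2^n$. Then $x_i$ centralizes $t_i$. Also $x$ inverts $t_1$ and $t_2$, and $v_1=t_0x_1$ inverts $t_0$ and $t_2$. Let $t_{i,m}=t_i^{2^{n-m}}$. Put $A_0=1$, $A_1=U$, and $A_m=\gen{t_{0,m},t_{1,m},t_{2,m}}$ for $2\le m\le n$.

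\begin{lemma}\label{torus}
For $3\le m\le n$ the following hold.
\begin{enumerate}
\item[(a)] $A_m$ is normalized by $T^0$, $W_1$ and $W_2$.
\item[(b)] $A_m/A_{m-2}\cong C_4^3$, with basis the $t_{i,m}$. Each $t_i$ acts trivially on it, and $x_i$ inverts $t_{l,m}$ in it for $l\ne i$.
\item[(c)] $t_{i,m}\in A_{m-1}C_G(W_i)$ for $i=1,2$.
\end{enumerate}
\end{lemma}
\begin{proof}
First we note a consequence of the lemma at levels up to $l<n$:
\begin{equation}\label{reduce}
\begin{gathered}
\text{for $u\in\{x,v_1,v_1e_1\}$, all involutions of $uA_l$ are $A_{l+1}$-conjugate to $u$;}\\
\text{if $e_1\ne1$, then $xe_1A_l$ contains no involution.}
\end{gathered}
\end{equation}
Indeed, let $ur$ be an involution with $r\in A_l$, $l\ge3$. By (b), the coordinate of $r$ in the direction fixed by $u$ is even. Conjugating by the other two $t_{i,l+1}$ takes $ur$ into $uA_{l-1}$. The same works for $l=2$, and $uU=u^{A_2}$. For $u=xe_1$ the reduction ends in $uA_2$, where all squares lie in $f_1\gen z$.

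Now assume the lemma up to level $m$, with $2\le m<n$. Put $s=t_{1,m+1}$ and $\kappa=s^{t_0}s^{-1}$. The elements $s$ and $s^{t_0}$ are inverted by $x$ and have the same square modulo $A_{m-2}$. So $\kappa$ centralizes $x$ modulo $A_{m-2}$, and it is inverted by $xs^{-1}$. Also $x_1$ inverts $t_0\kappa=st_0s^{-1}$, and it centralizes $F^0$ modulo $\gen{t_0}$.

If $m=2$, then $\kappa\in\gen{t_0}F^0$, and the last remark gives $\kappa\in\gen{t_0}U$. As $xs^{-1}$ centralizes $a_0$, we get $\kappa\in U$. If $m\ge3$, then \eqref{reduce} and the same remark give $\kappa\in\gen{t_0}A_{m-1}E$. By (b), $xs^{-1}$ inverts no element of $t_{0,m}A_{m-1}E$. So in all cases $\kappa\in A_{m-1}E$.

Thus $sv_1s^{-1}\in v_1A_{m-1}E$. By \eqref{reduce} it is $A_m$-conjugate into $v_1E$. Lemma \ref{centW} now gives $s\in A_mC_G(W_1)$. By symmetry, (c) holds at level $m+1$. It follows that $[s,v_1]\in A_{m-1}$, so $t_0$ centralizes $s$ modulo $A_{m-1}$. The same holds for $t_{2,m+1}$.

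Hence $A_{m+1}$ is normalized by $t_0$, $x$, $j_1$ and $j_2$, and so by $J$, $W_1$ and $W_2$. The generator $\phi$ of each class normalizes $\gen{t_0}$ and commutes with its own $j_i$. Since either one generates $T^0$ with $J$, (a) follows. Finally (b) follows by conjugating the actions of $t_0$ and $x$ by $j_1$ and $j_2$, since the squares $t_{i,m}$ are independent modulo $A_{m-1}$.
\end{proof}

Put $A=A_n$, $X=A\gen{x,v_1}$ and $\Delta=\gen{T,W_1,W_2}\le M$. Then $A$ and $X$ are normal in $\Delta$. Also $|A|=2^{3n-1}$, $\Omega_1(A)=E_0$, $X/A$ is a four-group, and $C_\Delta(x)=T$. The group $\Delta$ is monomial on $A_2$. It permutes the basis $t_0,t_1,t_2$ of $A/A_{n-1}$ as it permutes the $\gen{a_i}$. Put $G_1=C_\Delta(A_2)$ and $\Y=x^\Delta$.

\begin{lemma}\label{classes}
$\X\cap x_iG_1=\Y\cap x_iA$ consists of two $A$-classes. The group $\gen{j_1,j_2}$ acts regularly, as $\Sigma_3$, on these six classes.
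\end{lemma}
\begin{proof}
Put $j=j_2j_1j_2$. Then $x^j\in xt_1t_2A_{n-1}$. Every involution of $xAF^0$ lies in $uA_{n-1}E$ for some $u\in\{x,x^j,xt_1,xt_2\}$. The last two are $\Delta$-conjugate into $v_1U$ and $v_2U$. By \eqref{reduce} and the remark after Lemma \ref{model}, $\X\cap xAF^0$ consists of the $A$-classes of $x$ and $x^j$. These are distinct, since $[A,x]\le A_{n-1}$. On the resulting six classes $j_1$ and $j_2$ are fixed-point-free involutions generating a transitive group, so the action is regular.

The stabilizer in $G_1$ of the class of $x$ is $AF^0$. This subgroup is normal in $\Delta$ and has index at most $2$ in $G_1$. Suppose $x$ inverts some $g\in G_1-AF^0$. Then $g^2=[x,g]\in t_1t_2A_{n-1}$. A $3$-element of $\Delta$ centralizes $G_1/A$, and $g$ centralizes $A/A_{n-1}$. So it fixes $g^2A_{n-1}$. This is false for a $3$-element that permutes the $t_i$ cyclically.
\end{proof}

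So $S_1=AT\gen j$ is a Sylow subgroup of $\Delta$, and we move it into $S$. Let $A^0$ be the group of elements of $A$ with even coordinate sum in $A/A_{n-1}$. Then $X/A^0$ is elementary abelian, with a basis $x_0,x_1,x_2$ permuted by $\Delta$. So $X^0=A^0\gen{v_1,v_2}$ is normal in $\Delta$ and has index $2$ in $X$. Also $T\cap X^0=J^0$.

In $\tilde\Delta=\Delta/X^0$, the group $\tilde T\cong T/J^0$ permutes the involutions $\tilde\jmath_1$ and $\tilde\jmath_2$. They generate a normal dihedral subgroup $\Sigma$, with $\tilde\Delta=\Sigma\tilde T$. By Lemma \ref{classes}, $\Sigma\cap\tilde T$ is generated by $\eta=(\tilde\jmath_1\tilde\jmath_2)^3\in\gen{\tilde x,\tilde\phi}$. This element is both centralized and inverted by $\tilde\jmath_1$, so $\eta^2=1$.

Since $T/J$ is abelian, $S_1X/X$ has class at most $2$. So does the monomial group $S_1/G_1$, whose derived subgroup is generated by the image of $x$. Hence
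\begin{equation}\label{gamma}
[S_1,S_1]\le G_1\gen x\quad\text{and}\quad[S_1,S_1,S_1]\le A .
\end{equation}

\begin{lemma}\label{canonical}
Let $\psi$ be an $\F$-embedding of $T$, or of $W_1\gen{x,\tau_1}$, in $S_1$. Then $y=x^\psi$ lies in $\Y$. Moreover $S=S_1$.
\end{lemma}
\begin{proof}
We first show $U^\psi=U$. Suppose that $\psi$ is defined on $T$ and $U\ne U_y$. By (T3), $y$ does not centralize $U$. So some $u\in U$ has $[u,J_y]=\gen{[u,y]}$ of order $2$. Transport $u$ to $\hat T$, where it lies in $A_2F$. The element $v_1$ inverts $a_0$ and $a_2$ and centralizes $a_1$ and $F_1$, and similarly for $v_2$. This forces $u\in xa_1U\cup xa_2U$. But these cosets are conjugate to $xU$, while $U\cap\X=\varnothing$.

Suppose that $\psi$ is defined on $W_1\gen{x,\tau_1}$. The third term of its lower central series contains $U$, and its derived subgroup contains $v_1$ and $w_0$. By \eqref{gamma}, $U^\psi\le E_0$, and $v_1^\psi,w_0^\psi\in G_1\gen x$. Also $f_1^\psi$ is the involution in $Z(S_1)$, so it lies in $U$. If $U^\psi\ne U$, then $v_1^\psi$ and $w_0^\psi$ centralize $E_0$, so they lie in $G_1$. They then commute by Lemma \ref{model}, a contradiction.

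So $y$ centralizes or inverts each $a_i$. The involutions of $G_1$ are not in $\X$; for those in $E_0$, the centralizer is too large. If $y$ inverts $A_2$, then $E_0\gen y$ is conjugate to some $B_i$, and $A_2$ induces on it a four-group of transvections with axis $E_0$. This is impossible for an extraspecial class. If $y$ inverts exactly two $a_i$, then $y\in\Y$ by Lemma \ref{classes}.

Suppose $y$ inverts exactly one $a_i$. An element of $A_m-A_{m-1}$ inverted by an involution of $yA$ has a power in $a_iU$, for $m\ge2$. So only one nontrivial coset occurs in each layer, and $yA$ contains at most $2^{n+1}$ involutions. As $[X,y]\le A$,
\[
|C_{X\gen y}(y)|\ge2|X|/2^{n+1}=2^{2n+1}\ge|T^0| .
\]
So this centralizer is a copy of $T^0$. It has two normal cyclic subgroups $\gen{a_l}$ of order $4$ with different involutions. But all such subgroups of $T^0$ contain $z$. This proves the first statement.

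An element $s\in N_S(S_1)$ therefore normalizes $U$, and we may assume that it centralizes $U$. Then $x^s\in\Y$ and $z_{x^s}=z$, so $x^s\in xA$. Hence $x^s\in x^{S_1}$ and $s\in S_1$. Thus $S=S_1$.
\end{proof}

\begin{lemma}\label{invert}
$\phi$ inverts $a_1$.
\end{lemma}
\begin{proof}
By Lemmas \ref{transfer} and \ref{canonical}, $x\in[\Delta,\Delta]$. We claim $\eta\ne\tilde x$. Otherwise $j'=j_2^{j_1j_2}$ equals $j_1r$ with $r\in X-X^0$. Since $j'^2\in U$, we have $r\in A\gen{v_1}$. Conjugating by $x$ if necessary, we may assume $r\in A-A^0$.

Then $j_1$ inverts $r$ modulo $U$. So the $t_0$- and $t_2$-coordinates of $r$ have the same parity, and its $t_1$-coordinate is odd. But by Lemma \ref{torus}(c), $j_1$ centralizes $A/\gen{t_0,t_2}A_{n-2}\cong C_4$. This proves the claim.

So $x$ is a nontrivial element of the derived subgroup of $\tilde\Delta/\Sigma$. Hence $T/J^0$ is nonabelian. It is generated by $x$, $\phi$ and one further element $h$, and $[h,\phi]\in\gen{c^2}\gen x$ by the structure of $\bar T$. So $[h,\phi]\in x\gen{c^2}$, which does not centralize $A_2$. Therefore $\phi$ does not centralize $A_2$.
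\end{proof}

\begin{proof}[Proof of Proposition \ref{extra}]
Let $\chi\colon\Delta\to\{\pm1\}$ be the product of the three signs in the monomial action on $A_2$. Then $\chi(\phi)=-1$. The group $K=W_1\gen{x,\tau_1}$ is generated by involutions and is centralized by $\phi$. After conjugating in $\Delta$, regard $K\gen\phi$ as a subgroup of $S$.

We evaluate $\chi$ on the transfer of $\phi$, as in \S\ref{sstransfer}. Only the cycles of $\phi$ that are invariant under $K$ matter. Consider one, of length $l$, through a point $p$. If some involution $u\in K$ moves $p$, then $u\phi^{l/2}$ fixes $p$ and has square $\phi^l$. In that case $\chi((\phi^l)^{\psi_p})=1$.

Otherwise $K\le S_p$, and $x^{\psi_p}\in\Y$ by Lemma \ref{canonical}. Follow $\psi_p$ by an element of $\Delta$ that returns this involution to $x$. On $\gen{x,v_1,\tau_1,\phi^l}$ the composite is a morphism of $\C$. It is induced by $T$, by Lemma \ref{basic}(a). So $\chi((\phi^l)^{\psi_p})=\chi(\phi)^l$, which is $-1$ exactly when $l=1$.

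Thus the cycles that contribute $-1$ are the fixed points of $K\gen\phi$ on $\Lambda$, and their number is odd. So $\phi$ has nontrivial transfer, contrary to $\F=O^2(\F)$.
\end{proof}

\end{document}
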